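# Scattering for the periodically driven cubic Schrödinger equation without a Fermi golden rule hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that small solutions of the cubic Schrödinger equation on $\mathbb R^3$, with a trapping potential and a time-periodic nonlinear coefficient, scatter. He assumed non-resonance conditions and a nonlinear Fermi golden rule, which was known to be generic only at first order. We prove scattering without a golden rule hypothesis, at every order of resonance. For every nonconstant coefficient and every frequency, it holds for an open dense set of potentials. For every potential in several explicit classes, it holds for an open set of frequencies of full measure. The data need only be small in the critical space $H^{1/2}$.

## 1. Introduction

Consider
$$
i\partial_tu=Hu+\gamma(\omega t)|u|^2u,\qquad H=-\Delta+V,\qquad u(0)=u_0,\qquad x\in\mathbb R^3. \tag{1}
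$$
Throughout, $V$ is a real Schwartz function, $\omega>0$, and $\gamma(\theta)=\sum\gamma_me^{-im\theta}$ is real, bounded, measurable, $2\pi$-periodic and not a.e. constant.

We call $V$ *regular* if $Hf=0$ has no nonzero solution with $|f|\lesssim\langle x\rangle^{-1}$. Then $H$ has eigenvalues $E_1\le\dots\le E_n<0$, counted with multiplicity, with real orthonormal eigenfunctions $\phi_j\in\mathcal S$. Put $\mathbf E=(E_1,\dots,E_n)$, and $\phi_z=\sum z_j\phi_j$ for $z\in\mathbb C^n$. If $\gamma$ were constant and $n\ge1$, there would be arbitrarily small standing waves. The question is whether the driving destroys them.

### Previous results

Cuccagna, Kirr and Pelinovsky [CKP] treated $\gamma=c_0+c_1\cos\theta$ with $n=1$, $\omega>|E_1|$ and localized data, under a first-order Fermi golden rule.

The best result I know for (1) is Cuccagna's [C, Theorem 1.1]. For the same $\gamma$ and any $n$, small $H^1$ solutions scatter, provided that $V$ is regular, that non-resonance conditions (H5)–(H8) hold, and that a golden rule (H9) holds. Hypothesis (H9) requires a radiation rate, computed from a Birkhoff normal form, to dominate every minimal resonant monomial. Remark 1.8 of [C] says that (H9) "probably holds for generic $V$", and justifies this only in the first-order setting of [CKP].

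In related autonomous problems, higher-order golden rules have been made generic by varying higher Taylor coefficients of the nonlinearity [BC, CM1]. This is not possible for a fixed cubic nonlinearity. See [CM2] for the status of such hypotheses.

### New results

We say that **small solutions scatter** if there are an integer $L\ge1$ and a polynomial $\Phi(\theta,z)=\phi_z+O(|z|^3)$ in $e^{\pm i\theta},z,\bar z$, with Schwartz coefficients, such that the following holds. Let $\frac12\le s\le1$, and let $u_0\in H^s$ have sufficiently small $H^{1/2}$ norm. Then the solution is global, $u=\Phi(\omega t,z(t))+\eta(t)$, and
$$
\|\eta\|_{L^\infty_tH^s\cap L^2_tW^{s,6}}\lesssim\|u_0\|_{H^s},\qquad
\|z\|_{L^\infty_t}+\big\||z|^{2L+1}\big\|_{L^2_t}\lesssim\|u_0\|_{L^2}.
$$
Moreover, $z(t)\to0$ and $\|u(t)-e^{it\Delta}h_\pm\|_{H^s}\to0$ as $t\to\pm\infty$, for some $h_\pm\in H^s$.

For $s=1$ this contains all the conclusions of [C, Theorem 1.1], once the constant in the operator of [C] is removed by a phase. We call $V$ *superexponential* if $V=O(e^{-b|x|})$ for every $b$.

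**Theorem 1.** *Let $V$ be regular with $n\ge1$, and assume one of the following.*

**(a)** *$\gamma$ is not a trigonometric polynomial.*

**(b)** *$n=1$.*

**(c)** *$V$ is superexponential, either $V$ is radial or all eigenvalues are simple, and*
$$
\mathbf k\cdot\mathbf E\neq0\quad\text{for all }\mathbf k\in\mathbb Z^n\text{ with }\textstyle\sum_jk_j=1. \tag{T}
$$

*Then small solutions scatter for all $\omega$ in an open subset of $(0,\infty)$ of full measure. If $V$ is superexponential, the complement of this set is countable.*

**Theorem 2.** *Fix $\gamma$ and $\omega$. Small solutions scatter for all $V$ in an open dense subset of $\mathcal S(\mathbb R^3,\mathbb R)$.*

Neither theorem assumes a golden rule.

- Case (a) covers square waves, for example, and imposes nothing on the eigenvalues.
- Cases (b) and (c) cover the cosine of [C] at arbitrarily low frequencies, where radiation first occurs at arbitrarily high order.
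- Resonances such as $E_1+E_3=2E_2$, which (H8) forbids at every frequency, are allowed.
- Theorem 2 shows that the conclusion of [C] is generic in $V$. We bypass (H9) rather than prove it.

Theorem 3 below is a criterion for an individual frequency. It allows all resonances between eigenvalues and $\omega$, and it allows the leading golden rule coefficients to vanish.

I do not know whether scattering can fail at exceptional frequencies, or whether the hypotheses in (c) can be dropped.

### Method and credit

Nonlinear radiation damping goes back to Sigal, Buslaev–Perelman and Soffer–Weinstein [Si, BP, SW]. We modify the refined profiles of Cuccagna and Maeda [CM1] so that the residual is comparable to the radiation it emits. Mass conservation then bounds the residual, with no use of Hamiltonian structure. The use of an a priori bound to constrain radiation has a precedent in [CMi].

We prove that radiation is nonzero by continuing its amplitude analytically in the frequency until we reach a computable singularity. Complex singularities play a similar role in the non-persistence of breathers [D].

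## 2. Linear theory

Let $V$ be regular. Write $P_E$ for the projection onto $\ker(H-E)$, $P_d=\sum_EP_E$ and $P_c=1-P_d$. Put $\mathrm{St}^s=L^\infty_tH^s\cap L^2_tW^{s,6}$.

We use the following standard facts [A, K, Y, KT]. There are no eigenvalues or resonances in $[0,\infty)$, the limiting absorption principle holds, and the wave operators are complete in $H^s$. We have $\|e^{itH}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. If $\eta=P_c\eta$ solves $i\eta_t=H\eta+F$ on an interval containing $0$, then
$$
\|\eta\|_{\mathrm{St}^s}\lesssim\|\eta(0)\|_{H^s}+\|F\|_{L^2_tW^{s,6/5}},\qquad0\le s\le1. \tag{2}
$$
For $w<0$, the reduced resolvent $(H-w)^{-1}(1-P_w)$ preserves $\mathcal S$.

For $G\in\mathcal S$ and $w\in\mathbb R$, define the radiation rate
$$
\Gamma_w(G)=\int_{\mathbb R}e^{-iwt}\langle e^{itH}P_cG,G\rangle\,dt .
$$
This is $2\pi$ times the spectral density of $P_cG$. It is a nonnegative quadratic form in $G$, and it is continuous in $w$.

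Let $R_0(p)$ be convolution with $e^{ip|x|}/(4\pi|x|)$. Let $R(p)=(H-p^2)^{-1}$ for $\operatorname{Im}p>0$, with boundary values for real $p$. The kernel of $R_0(p)-R_0(-p)$ is
$$
\frac{ip}{8\pi^2}\int_{S^2}e^{-ip\sigma\cdot(x-y)}\,d\sigma. \tag{3}
$$
Let $B_b$ be the space of continuous functions with finite norm $\sup e^{b|x|}|f(x)|$.

The first lemma is a classical type of lower bound. We prove the form we need by Kato's monotonicity method [K].

**Lemma 1.** *Let $\phi\ne0$ be an eigenfunction with eigenvalue $-\kappa^2$. Uniformly in $\sigma\in S^2$, as $r\to\infty$,*
$$
re^{\kappa r}\phi(r\sigma)\to A_\phi(\sigma):=-\frac1{4\pi}\int e^{\kappa\sigma\cdot y}V(y)\phi(y)\,dy ,
$$
*and $A_\phi\not\equiv0$. If $V$ is superexponential, $A_\phi$ is real analytic.*

*Proof.* We may assume that $\phi$ is real. For large $r$ we have $(H+\kappa^2)e^{-\kappa r}=(2\kappa/r+V)e^{-\kappa r}\ge0$. By the maximum principle and interior estimates, $\phi$ and its derivatives are $O(e^{-\kappa r})$. The limit now follows from $\phi=-R_0(i\kappa)V\phi$. The analyticity is clear.

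Suppose that $A_\phi=0$. Let $\Lambda=-\Delta_{S^2}$ and $h_j(r)=re^{\kappa r}\Lambda^j\phi(r\,\cdot)\in L^2(S^2)$. Since $\Lambda$ commutes with $R_0$, the same argument gives $h_j\to\Lambda^jA_\phi=0$. The equation gives
$$
h_j''-2\kappa h_j'=g_j:=r^{-2}h_{j+1}+O(r^{-\infty}).
$$
As $h_j'$ is polynomially bounded, $h_j'(r)=-\int_r^\infty e^{-2\kappa(t-r)}g_j(t)\,dt$. Thus, if all $h_j$ are $O(r^{-N})$, they are all $O(r^{-N-1})$. So $h_j$ and $h_j'$ decay faster than every power.

For $m>0$ put $y=r^mh_0$. Then
$$
y''=2(\kappa+m/r)y'-r^{-2}(2\kappa mr+m^2+m-\Lambda)y+Vy .
$$
Hence $\mathcal K=r^2\|y'\|^2+(2\kappa mr+m^2+m)\|y\|^2-\langle\Lambda y,y\rangle$ satisfies
$$
\mathcal K'\ge4\kappa r^2\|y'\|^2+2\kappa m\|y\|^2+2r^2\langle Vy,y'\rangle .
$$
Since $|x|V$ is bounded, $\mathcal K'\ge0$ on $(0,\infty)$ for all large $m$. Also $\mathcal K\to0$ at infinity, so $\mathcal K\le0$. Therefore $m^2\|h_0\|^2\le\langle\Lambda h_0,h_0\rangle$ for all large $m$. This forces $\phi=0$. ∎

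Define the far-field amplitude
$$
\mathcal A(p)G(\sigma)=\int e^{-ip\sigma\cdot y}\big(G-VR(p)G\big)(y)\,dy .
$$

**Lemma 2.** *Let $b>0$.*

(i) *$R(p):B_b\to B_b$ is meromorphic for $\operatorname{Im}p>b$, with the same poles and principal parts as on $L^2$.*

(ii) *$\mathcal A(p):B_b\to C(S^2)$ is meromorphic for $0<\operatorname{Im}p<b$ and continuous up to the real axis. Poles occur only where $p^2$ is an eigenvalue $E$, and there*
$$
(p^2-E)\mathcal A(p)G\to-4\pi A_{P_EG}.
$$

(iii) *If $V$ is superexponential, then $\mathcal G(p)=(1+VR_0(p))^{-1}$ is meromorphic on $B_b$ for $|\operatorname{Im}p|<b$. Hence $R(p)=R_0(p)\mathcal G(p):B_b\to B_{-b}$ and $\mathcal A(p)$ continue meromorphically to this strip.*

(iv) *For $p>0$ and $G\in\mathcal S$, we have $\Gamma_{p^2}(G)=\frac p{8\pi^2}\|\mathcal A(p)G\|^2_{L^2(S^2)}$. If this vanishes, then $G\in(H-p^2)\mathcal S$.*

*Proof.* Parts (i) and (iii) follow from the analytic Fredholm theorem. Indeed, $R_0(p)V$ and $VR_0(p)$, respectively, are holomorphic families of compact operators on $B_b$ in the stated regions. Neither has eigenvalue $-1$ when $\operatorname{Im}p>0$ and $p^2\notin\sigma(H)$.

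For (ii), let $K(p)=e^{-ip|x|}R_0(p)e^{ip|x|}$. Its kernel is
$$
\frac{e^{ip(|x-y|+|y|-|x|)}}{4\pi|x-y|},\qquad\text{where }\ 0\le|x-y|+|y|-|x|\le2|y| .
$$
Thus $K(p)V$ is compact on $B_0$, norm continuous for $\operatorname{Im}p\ge0$, and holomorphic for $\operatorname{Im}p>0$. A null vector $h$ of $1+K(p)V$ gives an eigenfunction or a real resonance $e^{ip|x|}h$. So $1+K(p)V$ is invertible unless $p^2$ is an eigenvalue. Now
$$
e^{-ip|x|}R(p)G=(1+K(p)V)^{-1}K(p)e^{-ip|x|}G
$$
and $|e^{ip(|y|-\sigma\cdot y)}|\le1$. This gives meromorphy and continuity. The principal part is read off from that of $R(p)$, which is $P_E/(E-p^2)$.

For (iv), put $f=R(p)G$ and $g=G-Vf$. Then $g\in\mathcal S$ and $f=R_0(p)g$. Since $V$ is real,
$$
\Gamma_{p^2}(G)=2\operatorname{Im}\langle f,G\rangle=2\operatorname{Im}\langle R_0(p)g,g\rangle ,
$$
and (3) gives the formula. If $\hat g$ vanishes on $|\xi|=p$, then $\hat f=\hat g/(|\xi|^2-p^2)\in\mathcal S$. ∎

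The next lemma computes the mass emitted by a slowly modulated source.

**Lemma 3.** *Fix a finite-dimensional space $\mathcal W\subset P_c\mathcal S$ and a finite set of real numbers $w$. Let $I$ be a compact interval, and let $a=(a_w)$ with $a_w\in H^1(I;\mathcal W)$. Suppose that $\|a\|_{L^2_t}\le X$ and $\|\dot a\|_{L^2_t}+\|a\|_{L^\infty_t}\le D\le X$. Then, uniformly in $I$,*
$$
\Big\|\int_Ie^{itH}\sum_we^{-iwt}a_w(t)\,dt\Big\|_{L^2}^2=\sum_w\int_I\Gamma_w(a_w(t))\,dt+O(X^{3/2}D^{1/2}).
$$

*Proof.* Extend $a$ to $\mathbb R$ by letting it decrease linearly to zero on the two adjacent unit intervals. The vector on the left has norm $O(X)$ by (2), and it changes by $O(D)$. The sum on the right changes by $O(D^2)$. So we may take $I=\mathbb R$. The left side is then
$$
\sum_{w,w'}\iint e^{-i(w-w')t}e^{-iw'\tau}\langle e^{i\tau H}a_w(t),a_{w'}(t-\tau)\rangle\,dt\,d\tau .
$$
By the dispersive estimate, replacing $a_{w'}(t-\tau)$ with $a_{w'}(t)$ costs at most
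$$
CX\int\langle\tau\rangle^{-3/2}\min(X,|\tau|D)\,d\tau\lesssim X^{3/2}D^{1/2}.
$$
After this replacement, the terms with $w=w'$ give the stated sum. The others are $O(XD)$, by integration by parts in $t$. ∎

## 3. Two scattering criteria

Write $N(u)=|u|^2u$. The usual contraction argument [CW], with $Vu$ as a perturbation, solves (1) in $\mathrm{St}^{1/2}$ on an interval of fixed length when the data are small in $H^{1/2}$. It propagates $H^s$ regularity, and the $L^2$ norm is conserved.

### 3.1. A profile with purely radiating residual

In Sections 3.1 and 3.2, $\gamma$ is a trigonometric polynomial of degree $d\ge1$. A *monomial of level $l$* is
$$
e^{-im\theta}z^\mu\bar z^\nu,\qquad|\mu|=l+1,\quad|\nu|=l,\quad|m|\le dl .
$$
Its *harmonic* is $m$ and its *frequency* is $w=m\omega+(\mu-\nu)\cdot\mathbf E$. Let $\mathcal D$ be the operator that multiplies each monomial by its frequency. For $Y\in\mathbb C^n$, put $\nabla_Y=\sum_j(Y_j\partial_{z_j}-\bar Y_j\partial_{\bar z_j})$. If $i\dot z_j=E_jz_j+Y_j$, then
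$$
i\tfrac d{dt}P(\omega t,z(t))=(\mathcal D+\nabla_Y)P
$$
for every sum of monomials $P$.

Fix $L\ge1$ and assume
$$
\text{no monomial of level less than }L\text{ has frequency }0. \tag{T$_L$}
$$
We construct
$$
\Phi=\sum_{l=0}^L\Phi^l,\qquad Y=\sum_{l=1}^LY^l,\qquad S=\sum_{l=1}^LS^l,\qquad\Phi^0=\phi_z .
$$
Superscripts denote the level. The coefficients lie in $\mathcal S$, $\mathbb C^n$ and $P_c\mathcal S$, respectively. The component $Y_j$ will contain only monomials of frequency $E_j$. Consequently $\nabla_Y$ preserves frequencies and raises levels.

For each $w>0$, the set $\mathcal N_w=\{G\in\mathcal S:\Gamma_w(G)=0\}$ is a linear space containing $\operatorname{Ran}P_d$. Fix an algebraic complement $\mathcal C_w\subset P_c\mathcal S$ of $\mathcal N_w$ in $\mathcal S$, the same for all levels.

At level $l$ we solve
$$
(\mathcal D-H)\Phi^l+\phi_{Y^l}+S^l=\gamma\sum_{i+j+h=l-1}\Phi^i\Phi^j\overline{\Phi^h}-\sum_{\substack{i+j=l\\ i,j\ge1}}\nabla_{Y^j}\Phi^i. \tag{4}
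$$
Let $G$ be the coefficient on the right of a monomial of frequency $w$. Choose the corresponding coefficients $\Phi_*,Y_*,S_*$ as follows.

- If $w<0$, take $\phi_{Y_*}=P_wG$, $\Phi_*=(w-H)^{-1}(1-P_w)G$ and $S_*=0$.
- If $w>0$, take $Y_*=0$, and let $S_*$ be the $\mathcal C_w$-component of $G$. By Lemma 2(iv), $G-S_*=(w-H)\Phi_*$ for some $\Phi_*\in\mathcal S$.
- If $w=0$, which forces $l=L$, take $Y_*=0$, $S_*=P_cG$ and $\Phi_*=-H^{-1}P_dG$.

Then
$$
(\mathcal D+\nabla_Y-H)\Phi-\gamma N(\Phi)=-S-\mathcal R,\qquad\mathcal R=O(|z|^{2L+3})\ \text{in }\mathcal S. \tag{5}
$$
Write $S=\sum_{w\ge0}S_w$ according to frequency. For $w>0$, the polynomial $S_w$ takes values in a fixed finite-dimensional subspace of $\mathcal C_w$, on which $\Gamma_w$ is positive definite. Hence
$$
\Gamma_w(S_w)\gtrsim\|S_w\|_{L^2}^2\quad(w>0),\qquad\|S_0\|_{L^2}\lesssim|z|^{2L+1}. \tag{6}
$$

**Theorem 3.** *Let $V$ be regular. Suppose that, for some $L$, condition $(\mathrm T_L)$ holds and there is $c>0$ with*
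$$
\sum_{w>0}\sum_{j=0}^{L-1}\|\nabla_Y^jS_w(\theta,z)\|_{L^2}\ge c|z|^{2L+1} \tag{F$_L$}
$$
*for all $\theta$ and all small $z$. Then small solutions scatter.*

### 3.2. Proof of Theorem 3

**Coordinates.** Put $M=\|u_0\|_{L^2}$. By the inverse function theorem, $P_du(t)=P_d\Phi(\omega t,z(t))$ defines a small function $z(t)$. Put $\eta=u-\Phi(\omega t,z)$, so that $\eta=P_c\eta$. Mass conservation gives
$$
|z(t)|+\|\eta(t)\|_{L^2}\lesssim M. \tag{7}
$$
We work on an interval $I=[0,T]$ on which $\delta=\sup_I(|z|+\|\eta\|_{L^3})$ is small. All constants are independent of $T$. The function $z$ is uniformly Lipschitz, because $\|N(u)\|_{L^1}=\|u\|_{L^3}^3$.

Let $Q=\gamma(N(\Phi+\eta)-N(\Phi))$. For $0\le s\le1$, the fractional Leibniz rule bounds cubic expressions in $\eta$ in $W^{s,6/5}$ by $\|\eta\|_{L^3}^2\|\eta\|_{W^{s,6}}$. It bounds quadratic expressions in $H^s$ by $\|\eta\|_{L^3}\|\eta\|_{W^{s,6}}$. Multiplication by a Schwartz function maps both $H^s$ and $W^{s,6}$ to $W^{s,6/5}$. Thus
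$$
\|Q\|_{W^{s,6/5}}\lesssim\delta^2\|\eta\|_{W^{s,6}}. \tag{8}
$$

Define $\rho$ by $i\dot z_j=E_jz_j+Y_j+\rho_j$. By (5),
$$
i\eta_t=H\eta+S+\mathcal E,\qquad\mathcal E=Q+\mathcal R-\nabla_\rho\Phi .
$$
Applying $P_d$ gives $P_d\mathcal E=0$. Since $\nabla_\rho\Phi=\phi_\rho+O(|z|^2|\rho|)$, we obtain
$$
|\rho|+\|\mathcal E\|_{W^{s,6/5}}\lesssim\delta^2\big(\|\eta\|_{W^{s,6}}+|z|^{2L+1}\big). \tag{9}
$$

**Reduction to one estimate.** For $0\le j\le L$, set
$$
a_j(t)=\big(e^{iwt}\nabla_Y^jS_w(\omega t,z(t))\big)_{w\ge0},\qquad X_j=\|a_j\|_{L^2(I)} .
$$
These functions take values in a fixed finite-dimensional Hilbert space. Let $X^+$ be the $L^2(I)$ norm of the part of $a_0$ with $w>0$. Put
$$
X=\sum_{j<L}X_j,\qquad Z=\big\||z|^{2L+1}\big\|_{L^2(I)},\qquad D=M+\delta^2X .
$$
By $(\mathrm F_L)$ and the bound on $S_0$ in (6),
$$
Z\lesssim X\lesssim X^++\sum_{1\le j<L}X_j. \tag{10}
$$
By (2), (9) and absorption, for $0\le s\le1$ with $u_0\in H^s$,
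$$
\|\eta\|_{\mathrm{St}^s}\lesssim\|u_0\|_{H^s}+X. \tag{11}
$$
We claim that $X\lesssim D$. We may assume that $\beta:=D/X\le1$.

**The source varies slowly.** We have $i\dot a_j=a_{j+1}+e_j$ for $j<L$, with $\|e_j\|\lesssim|\rho|$. Also $\nabla_Y^LS=O(|z|^{2L+3})$. So (7), (9), (10) and (11) with $s=0$ give
$$
\|\mathcal E\|_{L^2_tL^{6/5}}+\|e_j\|_{L^2_t}+\|a_j\|_{L^\infty_t}+X_L\lesssim D. \tag{12}
$$
For $1\le j<L$, integration by parts yields
$$
X_j^2=\int_I\langle i\dot a_{j-1}-e_{j-1},a_j\rangle\,dt\lesssim XX_{j+1}+XD+D^2\lesssim XX_{j+1}+\beta X^2 .
$$
Start from $X_L\lesssim\beta X$ and use descending induction. With $\vartheta=2^{1-L}$ we obtain
$$
\sum_{j=1}^LX_j+\|\dot a_0\|_{L^2_t}+\|a_0\|_{L^\infty_t}\lesssim\beta^\vartheta X. \tag{13}
$$

**Mass conservation bounds the source.** By Duhamel's formula,
$$
\int_Ie^{itH}S\,dt=i\big(e^{iTH}\eta(T)-\eta(0)\big)-\int_Ie^{itH}\mathcal E\,dt .
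$$
The right side is $O(D)$ in $L^2$, by (7), (2) and (12). Lemma 3, (6) and (13) therefore give
$$
(X^+)^2\lesssim D^2+\beta^{\vartheta/2}X^2 .
$$
Together with (10) and (13), this gives $X\lesssim\beta^{\vartheta/4}X$. Hence $\beta\gtrsim1$, which is the claim.

**Conclusion.** For small $\delta$, the claim gives $Z\lesssim X\lesssim M$. Then (11) gives $\|\eta\|_{\mathrm{St}^s}\lesssim\|u_0\|_{H^s}$. The case $s=\frac12$ yields
$$
\delta+\sup_I\|u\|_{H^{1/2}}\lesssim\|u_0\|_{H^{1/2}} .
$$
By continuity, the solution is global and all the bounds hold on $[0,\infty)$.

Since $z$ is uniformly Lipschitz and lies in $L^{4L+2}_t$, it tends to $0$. Since $S+\mathcal E\in L^2_tW^{s,6/5}$, estimate (2) shows that $e^{itH}\eta(t)$ converges in $H^s$. Completeness of the wave operators gives $h_+$. Negative times are treated identically. ∎

### 3.3. A first-order criterion for general $\gamma$

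Let $\Sigma=\{E_i+E_j-E_h\}$. For $\lambda\in\Sigma$, put
$$
N_\lambda(z)=\sum_{E_i+E_j-E_h=\lambda}z_iz_j\bar z_h\,\phi_i\phi_j\phi_h .
$$

**Proposition 4.** *Let $V$ be regular, and suppose that the numbers $\lambda+m\omega$, for $(\lambda,m)\in\Sigma\times\mathbb Z$, are distinct. Suppose also that for every $z\ne0$ there is $(\lambda,m)$ with $|\gamma_m|^2\Gamma_{\lambda+m\omega}(N_\lambda(z))>0$. Then small solutions scatter, with $L=1$ and $\Phi=\phi_z$.*

*Proof.* By compactness of the unit sphere, there is $c>0$ such that, for all large $J$,
$$
\sum_\lambda\sum_{|m|\le J}|\gamma_m|^2\Gamma_{\lambda+m\omega}(N_\lambda(z))\ge c|z|^6 .
$$
Write $u=\phi_z+\eta$ with $\eta=P_cu$, and define $M,I,\delta,Q$ as above. Put
$$
Z=\||z|^3\|_{L^2(I)},\qquad D=M+\delta^2Z,\qquad a_\lambda=e^{i\lambda t}P_cN_\lambda(z).
$$
The equations are
$$
i\eta_t=H\eta+\gamma(\omega t)\sum_\lambda e^{-i\lambda t}a_\lambda+P_cQ,\qquad|i\dot z_j-E_jz_j|\lesssim|z|^3+\|Q\|_{L^{6/5}} .
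$$
By (2) and (8), $\|\eta\|_{\mathrm{St}^s}\lesssim\|u_0\|_{H^s}+Z$. It follows that
$$
\|a\|_{L^2_t}\lesssim Z,\qquad\|Q\|_{L^2_tL^{6/5}}+\|\dot a\|_{L^2_t}+\|a\|_{L^\infty_t}\lesssim D .
$$

We show that $Z\lesssim D$, and may assume that $D\le Z$. Let $r_J=\sum_{|m|>J}\gamma_me^{-im\theta}$. Extend $a$ as in Lemma 3, and apply the Sobolev inequality on each period. This gives
$$
\|r_J(\omega t)a\|_{L^2(I)}\le C\|r_J\|_{L^2(0,2\pi)}Z,
$$
with $C$ independent of $J$. Now use Duhamel's formula and mass conservation as before, and apply Lemma 3 to the harmonics $|m|\le J$. We obtain
$$
cZ^2\le C\big(D+\|r_J\|_{L^2}Z\big)^2+C_JZ^{3/2}D^{1/2}.
$$
Fixing $J$ large gives $Z\lesssim D$, and hence $Z\lesssim M$. The proof concludes as for Theorem 3. ∎

## 4. Proof of Theorem 1(a)

We use the F. and M. Riesz theorem in the following form. If a function is holomorphic in a half-disc, continuous up to the diameter, and not identically zero, then its zeros on the diameter have measure zero.

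For $z\ne0$, the time average of $\|e^{-itH}\phi_z\|_{L^4}^4$ is positive. It equals $\sum_E\langle N_E(z),P_E\phi_z\rangle$, summed over the distinct eigenvalues. So
$$
P_EN_E(z)\ne0\quad\text{for some eigenvalue }E. \tag{14}
$$

Fix an eigenvalue $E=-\kappa^2$. Let $\mathcal W$ be the span of the products $\phi_i\phi_j\phi_h$ with $E_i+E_j-E_h=E$. For these indices, $|E_i|^{1/2}+|E_j|^{1/2}>\kappa$. So Lemma 1 gives $\mathcal W\subset B_b$ for some $b>\kappa$.

From now on, square roots have nonnegative imaginary part. Define
$$
T(w)=(w-E)\mathcal A(\sqrt w)\big|_{\mathcal W}.
$$
By Lemma 2(ii), $T$ is holomorphic near $E$ and in the convex region $\{\operatorname{Im}w>0,\ \operatorname{Im}\sqrt w<b\}$. It is continuous up to $(0,\infty)$.

Let $\mathcal W_0=\{G\in\mathcal W:T(\cdot)G\equiv0\}$, and choose a complement $\mathcal W_1$. Since $T(E)G=-4\pi A_{P_EG}$, Lemma 1 gives $\mathcal W_0\subset\ker P_E$. By finite dimensionality, there is $q$ such that
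$$
G\mapsto\big(T^{(j)}(E)G\big)_{0\le j<q}
$$
is injective on $\mathcal W_1$.

Choose positive integers $m_1<\dots<m_q$ with $\gamma_{m_i}\ne0$. Put $\mathbf T(\omega)=(T(E+m_i\omega))_{i\le q}$. As $\omega\to0$, the divided differences of $T$ at the points $E+m_i\omega$ converge to $T^{(j)}(E)/j!$. So $\mathbf T(\omega)$ is injective on $\mathcal W_1$ for small complex $\omega\ne0$.

Composing with $\dim\mathcal W_1$ suitable functionals, we obtain a holomorphic determinant that is not identically zero. By the Riesz theorem, $\ker\mathbf T(\omega)=\mathcal W_0$ for almost every $\omega>\kappa^2/m_1$.

Since $\gamma$ is real and is not a trigonometric polynomial, $m_1$ can be taken arbitrarily large. Thus the following holds for almost every $\omega>0$ and every eigenvalue $E$: if $G\in\mathcal W$ and $P_EG\neq0$, then $|\gamma_m|^2\Gamma_{E+m\omega}(G)>0$ for some $m$. With (14), this is the second hypothesis of Proposition 4. The first hypothesis excludes only a locally finite set of $\omega>0$.

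Both hypotheses are open in $\omega$, by compactness of the unit sphere and continuity of $\Gamma_w$. If $V$ is superexponential, the determinants extend analytically across the real axis by Lemma 2(iii), so their zeros are countable. ∎

## 5. Trigonometric polynomials

Let $\gamma$ have degree $d\ge1$. By Section 4, this is the only case left in Theorem 1.

### 5.1. The extreme frequencies

A *pair* $(\phi,\psi)$ consists of nonzero, possibly complex, eigenfunctions with eigenvalues $E=-\kappa^2\ge E'=-\kappa'^2$. Given a parameter $\Omega$, set $U_0=\phi$, $U_0'=\psi$ and
$$
\begin{aligned}
F_l&=\sum_{i+j+h=l-1}U_iU_jU_h',&\qquad U_l&=(E+l\Omega-H)^{-1}F_l,\\
F_l'&=\sum_{i+j+h=l-1}U_i'U_j'U_h,&\qquad U_l'&=(E'-l\Omega-H)^{-1}F_l' .
\end{aligned}\tag{15}
$$
Let $J_k=(\kappa^2/k,\ \kappa^2/(k-1))$, with $J_1=(\kappa^2,\infty)$. For $\Omega\in J_k$, only resolvents at negative energies enter $F_k$, while $E+k\Omega>0$. We say that the pair *radiates at* $\Omega\in J_k$ if $F_k$ is defined and $\Gamma_{E+k\Omega}(F_k)>0$.

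**Lemma 5.** *Let $L$ be the least integer with $E_1+Ld\omega>0$. Assume $(\mathrm T_L)$ and*
$$
m\omega+\mathbf k\cdot\mathbf E\ne0\qquad\text{for }0<|m|\le2dL,\ \ \textstyle\sum|k_j|\le4L+2. \tag{16}
$$
*If every pair radiates at $\Omega=d\omega+E-E'$, then $(\mathrm F_L)$ holds.*

*Proof.* By (16), the frequency of a monomial of level at most $L$ determines its harmonic. In particular, $Y$ contains only the harmonic $0$.

Fix a unit vector $z^*$. Let $E$ and $E'$ be the largest and smallest eigenvalues present in $\phi_{z^*}$. Take $\phi=P_E\phi_{z^*}$ and $\psi=\overline{P_{E'}\phi_{z^*}}$. By (16), $\Omega\in J_k$ for some $k\le L$, and the resolvents defining $F_k$ exist.

A monomial of level $l$ that does not vanish at $z^*$ has frequency in $[E'-l\Omega,\ E+l\Omega]$. The two endpoints have harmonics $-dl$ and $dl$. The last sum in (4) has harmonics $|m|<dl$, so it does not contribute at these frequencies. In the cubic term of (4), an extreme frequency arises only when every factor has an extreme frequency.

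Put $\xi=\gamma_de^{-id\theta}$. By induction on $l<k$, the parts of $\Phi^l(\theta,z^*)$ with frequencies $E+l\Omega$ and $E'-l\Omega$ are therefore
$$
\xi^lU_l\qquad\text{and}\qquad\overline{\xi^lU_l'} .
$$
For $w=E+k\Omega$, it follows that $S^k_w(\theta,z^*)$ is the $\mathcal C_w$-component of $\xi^kF_k$. This is nonzero because the pair radiates.

Every monomial in $S_w$ has harmonic $dk$, and hence level at least $k$. So $S_w=S_w^k+O(|z|^{2k+3})$. Therefore $\|S_w\|\gtrsim|z|^{2k+1}\ge|z|^{2L+1}$ for small $z$ in a conic neighbourhood of $z^*$. Compactness of the unit sphere finishes the proof. ∎

### 5.2. Continuation in the frequency

Fix a pair and put
$$
I_k=\Big[\frac{E'-E}{2k},\ \frac{\kappa^2}{k-1}\Big)\supset J_k .
$$

**Lemma 6.** *Let $\Omega_0\in I_k$ and $\tau=\operatorname{Im}\sqrt{E+k\Omega_0}$. In a complex neighbourhood of $\Omega_0$, the functions $U_l,U'_l$ with $l<k$ are meromorphic with values in $B_\epsilon$ for some $\epsilon>0$. The function $F_k$ is meromorphic with values in $B_b$ for some $b>\tau$.*

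*Proof.* Let $l<k$. Both $E+l\Omega_0$ and $E'-l\Omega_0$ are negative, and $E'-l\Omega_0\le-\tau^2$. For $\Omega_0\ge0$, the last inequality holds because $\tau\le\kappa\le\kappa'$. For $\Omega_0<0$, it follows from $E'-k\Omega_0\le E+k\Omega_0=-\tau^2$.

Take $\epsilon$ small and $b'=\max(\tau-\epsilon,\epsilon)$. Lemma 2(i) and induction give meromorphy of $U_l$ in $B_\epsilon$ and of $U_l'$ in $B_{b'}$. Hence $F_k$ is meromorphic in $B_{b'+2\epsilon}$. ∎

Write $\mathcal M_k(\Omega)=\mathcal A(\sqrt{E+k\Omega})F_k(\Omega)$. By Lemma 2(iv), the pair radiates at $\Omega\in J_k$ exactly when $F_k$ is defined and $\mathcal M_k(\Omega)\ne0$.

**Proposition 7.** *If $n=1$, the pair $(\phi_1,\phi_1)$ radiates at almost every $\Omega>0$.*

*Proof.* Put $g=\int\phi_1^4>0$. By Lemma 2(i) and induction, as $\Omega\to0$,
$$
\Omega^{l-1}F_l\to\frac{g^{l-1}}{(l-1)!}\phi_1^3,\qquad\Omega^lU_l\to\frac{g^l}{l!}\phi_1,\qquad\Omega^lU_l'\to\frac{(-g)^l}{l!}\phi_1 .
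$$
The induction uses the multinomial expansion of $(g+g-g)^{l-1}$ and the principal part $\pm P_E/(l\Omega)$ of $(E\pm l\Omega-H)^{-1}$. The limits hold in the spaces of Lemma 6. Lemmas 1 and 2(ii) now give
$$
\Omega^k\mathcal M_k(\Omega)\to-4\pi\frac{g^k}{k!}A_{\phi_1}\neq0 .
$$
By Lemmas 2 and 6, $\mathcal M_k$ is holomorphic in a connected upper half-neighbourhood of $I_k$ and continuous up to $J_k$. Apply the Riesz theorem to its value at a point of $S^2$ where $A_{\phi_1}\ne0$. ∎

For a general pair, the pole at $\Omega=0$ can be absent, for instance by parity. We use a logarithmic singularity on the second sheet instead.

**Proposition 8.** *If $V$ is regular and superexponential, each pair radiates at all but countably many $\Omega>0$.*

*Proof.* By Lemmas 2(iii) and 6, $\mathcal M_k$ is meromorphic near $J_k$. It suffices to prove that $\mathcal M_k\not\equiv0$ on $J_k$. We use induction on $k$. Products of $A_\phi$ and $A_\psi$ are not identically zero, because both functions are nonzero and real analytic on $S^2$.

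*The case $k=1$.* If $\mathcal M_1\equiv0$, then $\Gamma_w(\phi^2\psi)=0$ for all $w>0$. So $\phi^2\psi$ is a finite sum of eigenfunctions. By Lemma 1, its maximum modulus on $|x|=r$ is comparable to $r^{-3}e^{-(2\kappa+\kappa')r}$ for large $r$. By the same lemma, the maximum modulus of a nonzero sum of eigenfunctions is comparable to $r^{-1}e^{-cr}$ for some $c$. This is a contradiction.

Now suppose that $\mathcal M_k\not\equiv0$ on $J_k$, but $\mathcal M_{k+1}\equiv0$ on $J_{k+1}$.

*Step 1: passing around the threshold.* Put $W=\phi\psi$, and introduce $p,q$ by
$$
p^2=E+k\Omega,\qquad q^2=E+(k+1)\Omega=\frac{(k+1)p^2+\kappa^2}k ,
$$
with $q>0$ at $p=0$. By (15),
$$
F_{k+1}=-2WR(p)F_k+\widetilde F,
$$
where $\widetilde F$ involves only $U_0,\dots,U_{k-1}$ and $U_0',\dots,U_k'$. Near $p=0$, the functions $q$, $F_k$ and $\widetilde F$ are meromorphic and even in $p$. The last two take values in some $B_\epsilon$.

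By Lemma 2(iii), $\mathcal A(q)F_{k+1}$ is meromorphic in a disc about $p=0$. It vanishes for small $p\in i\mathbb R_+$, since then $\Omega\in J_{k+1}$. So it vanishes identically. Its odd part gives
$$
\mathcal A(q)\big[W\,(R(p)-R(-p))F_k\big]=0. \tag{17}
$$

*Step 2: continuation.* Move along $p=i\tau$, with $\tau$ increasing from $0$. The value $q$ is first positive and then reaches $0$, where we use $q$ as the local coordinate. We continue with $q=i\tau'$, where
$$
\tau'=\sqrt{\big((k+1)\tau^2-\kappa^2\big)/k}>0 .
$$
Let $\tau_*$ be the point at which $\tau+\tau'=\kappa+\kappa'$. Since $\tau'\ge\tau$ exactly when $\tau\ge\kappa$, we have $\kappa\le\tau_*\le(\kappa+\kappa')/2$. Hence $\tau_*^2\le(\kappa^2+\kappa'^2)/2$, and $\Omega=(\kappa^2-\tau^2)/k$ stays in $I_k$ for $0\le\tau\le\tau_*$.

By Lemmas 6 and 2(iii), $R(\pm p)F_k$ continues along this closed segment. Locally it takes values in $B_{-\tau-\epsilon}$, for any small $\epsilon>0$. Also $W\in B_{\kappa+\kappa'}$, and $\kappa+\kappa'-\tau>|\operatorname{Im}q|$ for $\tau<\tau_*$. So (17) persists for $\tau<\tau_*$.

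By (3),
$$
(R(p)-R(-p))F_k=R_0(p)\big(\mathcal G(p)-\mathcal G(-p)\big)F_k+h, \tag{18}
$$
where
$$
h(x)=\int_{S^2}e^{\tau\sigma\cdot x}\alpha(\tau,\sigma)\,d\sigma,\qquad\alpha=\frac{ip}{8\pi^2}\mathcal A(-p)F_k .
$$
The $C(S^2)$-valued function $\alpha$ is meromorphic near the whole segment. It is not identically zero, because for small $p<0$ it is a nonzero multiple of $\mathcal M_k$.

Near $\tau_*$, the first term on the right of (18) is meromorphic in $B_0$. Since $\tau'<\kappa+\kappa'$ there, its contribution to (17) is meromorphic across $\tau_*$. Also $Wh$ is meromorphic near $\tau_*$ in some $B_\epsilon$. By Lemma 2(i), $VR(q)(Wh)$ is then meromorphic in every $B_b$.

It follows from (17) that the one remaining term,
$$
\Theta(\tau)=\int e^{\tau'e\cdot x}W(x)h(x)\,dx\qquad(\tau<\tau_*),
$$
extends meromorphically across $\tau_*$, for each $e\in S^2$.

*Step 3: the logarithm.* Multiply $\alpha$, and with it $\Theta$, by an integer power of $\tau-\tau_*$, so that $\alpha$ is holomorphic and $\alpha(\tau_*,\cdot)\not\equiv0$. Choose $e$ with $\alpha(\tau_*,e)A_\phi(e)A_\psi(e)\ne0$.

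Put $\varepsilon=\kappa+\kappa'-\tau-\tau'$ and $\widetilde W=|x|^2e^{(\kappa+\kappa')|x|}W$. In polar coordinates,
$$
\Theta(\tau)=\int_0^\infty e^{-\varepsilon r}m(r,\tau)\,dr,
$$
$$
m(r,\tau)=\iint_{S^2\times S^2}\widetilde W(r\sigma')\,\alpha(\tau,\sigma)\,e^{-r\tau'(1-e\cdot\sigma')-r\tau(1-\sigma\cdot\sigma')}\,d\sigma\,d\sigma' .
$$
By Lemma 1, $\widetilde W$ is bounded and $\widetilde W(r\sigma')\to A_\phi A_\psi(\sigma')$ uniformly. We also have
$$
\int_{S^2}e^{-t(1-\sigma\cdot\sigma')}d\sigma=\frac{2\pi(1-e^{-2t})}t,\qquad te^{-t}\lesssim e^{-t/2}\quad(t>0).
$$
Hence, uniformly for real $\tau$ near $\tau_*$,
$$
|m|+|\partial_\tau m|\lesssim\langle r\rangle^{-2},\qquad\lim_{r\to\infty}r^2m(r,\tau)=\frac{4\pi^2}{\tau\tau'}\alpha(\tau,e)A_\phi(e)A_\psi(e).
$$
So $\Theta$ stays bounded as $\tau\uparrow\tau_*$, and its meromorphic extension is holomorphic at $\tau_*$. On the other hand, $d\varepsilon/d\tau<-1$, and
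$$
\frac{d\Theta}{d\tau}=-\frac{d\varepsilon}{d\tau}\int_0^\infty e^{-\varepsilon r}\,r\,m\,dr+O(1)=(c+o(1))\log\frac1\varepsilon
$$
with $c\ne0$. This is unbounded, a contradiction. ∎

### 5.3. Proof of Theorem 1(b) and (c)

We first reduce the hypothesis of Lemma 5 to finitely many pairs. If the eigenvalues are simple, there are only finitely many pairs up to scalar factors. Such factors do not affect radiation.

Suppose instead that $V$ is radial. An eigenfunction is a finite sum $\sum_\ell f_\ell(r)\mathcal Y_\ell(\sigma)$, where $\mathcal Y_\ell$ is a spherical harmonic of degree $\ell$. The radial factor $f_\ell$ can be fixed by $\ell$ and the eigenvalue. Let $\mathcal Y,\mathcal Y'$, of degrees $\ell,\ell'$, be the highest nonzero harmonics in $\phi,\psi$.

Filter the polynomial functions on $S^2$ by degree. The associated graded ring is $\mathbb C[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2)$, which is an integral domain. So $\mathcal Y^{k+1}\mathcal Y'^k$ has a nonzero harmonic component of degree $(k+1)\ell+k\ell'$.

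The resolvents in (15) act on each degree through a radial operator. By induction, the component of $F_k$ of degree $(k+1)\ell+k\ell'$ is the nonzero harmonic just found, multiplied by a radial function. That radial function depends only on $(E,\ell,E',\ell',\Omega)$.

For the model pair with angular parts $(\sigma_1+i\sigma_2)^\ell$ and $(\sigma_1+i\sigma_2)^{\ell'}$, this component is all of $F_k$. The form $\Gamma_w$ is rotation invariant, so it is diagonal in spherical harmonics. Hence $(\phi,\psi)$ radiates whenever its model pair does, and there are finitely many model pairs.

Now apply Proposition 7 or 8 to these finitely many pairs. Condition (16) excludes only countably many $\omega$. Together with (T), which is automatic for $n=1$, it implies $(\mathrm T_L)$. So the hypotheses of Lemma 5 hold for almost every $\omega$, and for all but countably many $\omega$ if $V$ is superexponential.

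Where these hypotheses hold, $L$ is locally constant. They then state that finitely many continuous functions of $\omega$ are nonzero, so they define an open set. Lemma 5 and Theorem 3 complete the proof. ∎

## 6. Proof of Theorem 2

Let $\mathcal O$ consist of the regular $V$ that have no eigenvalues, together with the regular $V$ that have simple eigenvalues and satisfy:

- the hypotheses of Lemma 5, if $\gamma$ is a trigonometric polynomial;
- the hypotheses of Proposition 4, otherwise.

Small solutions scatter for every $V\in\mathcal O$. When there are no eigenvalues, this follows directly from (2) and (8).

**Openness.** Regularity means that $1+K(0)V$ is invertible on $B_0$. It persists under perturbation, as does invertibility of $1+K(p)V$ for small $p$. So the number of eigenvalues is locally constant.

The formulas in the proof of Lemma 2 show that $R(p)$ and $\mathcal A(p)$ are jointly continuous in $(p,V)$ away from poles. By the Riesz projection formula, simple eigenvalues and their eigenfunctions depend continuously on $V$, the latter in $B_\epsilon$. Thus the hypotheses of Lemma 5 are open.

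The distinctness hypothesis of Proposition 4 is also open. Suppose that its second hypothesis fails along a sequence $V_i\to V$, at unit vectors $z_i\to z$. Each $N_\lambda(z)$ is the limit of the sum of those $N_{\lambda'}(z_i)$ whose frequencies $\lambda'$ tend to $\lambda$. By linearity and continuity of $\mathcal A$, the hypothesis fails for $V$ at $z$. So $\mathcal O$ is open.

**Density.** Start with $V\in C_c^\infty$, since such potentials are dense. The operator $K(0)V$ is compact, so multiplying $V$ by a suitable constant near $1$ makes it regular. We may assume that $n\ge1$. We make three further small perturbations.

First, let $\phi,\psi$ be real orthonormal eigenfunctions with the same eigenvalue. The functions $\phi\psi$ and $\phi^2-\psi^2$ cannot both vanish identically. So some real $\chi\in C_c^\infty$ has a non-scalar compression to the eigenspace, and $V+t\chi$ splits the eigenvalue for small $t\neq0$. Repeating this makes all eigenvalues simple.

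Second, if $\sum k_j=1$, the derivative of $\mathbf k\cdot\mathbf E$ in the direction $\chi$ is $\int\chi\sum k_j\phi_j^2$. This is nonzero for some $\chi\in C_c^\infty$, because $\int\sum k_j\phi_j^2=1$. We can therefore arrange any finite number of the conditions (T). Only finitely many are needed in Lemma 5 for frequencies near $\omega$, because $L$ stays bounded.

By Sections 4 and 5, the resulting potential satisfies the required hypotheses at almost every frequency near $\omega$.

Third, rescale. The potential $V_a(x)=a^2V(ax)$ satisfies these hypotheses at $\omega$ exactly when $V$ satisfies them at $\omega/a^2$. Since $V_a\to V$ in $\mathcal S$ as $a\to1$, the set $\mathcal O$ is dense. ∎
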